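\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\hil}{\mathcal H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\FD}{\mathfrak D}
\newcommand{\EE}{\mathsf E}
\newcommand{\sr}{\mathsf r}
\newcommand{\eps}{\varepsilon}
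\newcommand{\om}{\omega}
\newcommand{\rd}{\mathrm d}
\newcommand{\lb}{\underline{\ell}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\newenvironment{condlist}
{\begin{list}{}{\setlength{\leftmargin}{4.2em}\setlength{\labelwidth}{3em}\setlength{\labelsep}{1em}}}
{\end{list}}

\begin{document}

\title{A Monotonicity Principle for Block Operator Matrices and its Application to the Absence of Dirac Hair on Stationary Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Near the horizon of a stationary black hole, the Dirac equation is a first order system whose coefficient is an off-diagonally dominant block operator matrix depending on the radial variable.
We prove a monotonicity formula and a uniqueness theorem for such systems.
They imply that the Dirac Hamiltonian of a static or circular stationary black hole with a regular non-extreme horizon has purely absolutely continuous spectrum.
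No separation of variables, no field equations and no conditions at infinity are needed; in particular, such black holes carry no Dirac hair.
For extreme horizons with the usual near-horizon geometry, the singular spectrum consists of at most one explicit eigenvalue for each azimuthal number.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a spin-$\frac12$ particle can stay outside a black hole forever is a question of spectral theory.
If the Dirac equation is written as
\begin{align*}
   i\,\partial_t\psi\, =\, H\psi,
\end{align*}
then the normalisable time-periodic solutions, or bound states, correspond to the eigenvectors of $H$, whereas states in the absolutely continuous subspace leave every compact region.

In the Kerr-Newman metric the equation separates into a radial and an angular system of ordinary differential equations~\cite{Cha98}.
The angular system defines a block operator matrix whose off-diagonal entries dominate the diagonal ones.
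Its eigenvalues enter the radial system as parameters; they were studied by Batic, Schmid and Winklmeier~\cite{BSW05} and estimated by Winklmeier~\cite{Win08} through a variational principle.

Using this separation, Finster, Kamran, Smoller and Yau~\cite{FKSY00} showed that a non-extreme Kerr-Newman black hole has no bound states, and they extended the result to other separable metrics.
In~\cite{FKSY03} they proved that the solutions decay locally.
Winklmeier and Yamada~\cite{WY06,WY09} gave an operator theoretic treatment, and Belgiorno and Cacciatori~\cite{BC09,BC10} included a cosmological constant.
Singular continuous spectrum was excluded by Mourre theory for particular metrics, see H\"afner and Nicolas~\cite{HN04} and Borthwick~\cite{Bor23}.
For extreme Kerr black holes, on the other hand, Schmid~\cite{Sch04} found bound states whose frequency is synchronised with the rotation of the horizon.

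These results do not decide whether a black hole can carry \emph{Dirac hair}, that is, a stationary Dirac field which acts back on the metric.
Such a field would destroy the separability on which the exclusion of eigenvalues rests.
Finster, Smoller and Yau~\cite{FSY99,FSY00} ruled out Dirac hair in the static, spherically symmetric case.
To our knowledge the rotating case has remained open.
Rotation does matter for other fields: there are rotating non-extreme black holes with scalar hair~\cite{HR14,CS17}.
Moreover, rotating Einstein-Dirac solutions without horizon have been constructed numerically~\cite{HPRS19}.

In this paper we treat the problem without separating variables.
We keep the angular part as a block operator matrix, allow it to depend on the radial variable $x$, and never diagonalise it.
This leads to systems
\begin{align}\label{eq:intro}
   \begin{pmatrix} -i & 0\\ 0 & i\end{pmatrix} u'(x)
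   + N(x)\begin{pmatrix} T_{11}(x) & T_{12}(x)\\ T_{21}(x) & T_{22}(x)\end{pmatrix} u(x)\ =\ \tau\, u(x)
\end{align}
with bounded diagonal and unbounded off-diagonal entries.
The horizon lies at $x=\infty$, and the factor $N$ decays exponentially for a non-extreme horizon and like $1/x$ for an extreme one.
We find a quadratic form which increases along the solutions of~\eqref{eq:intro}, and we show that a solution on which it never becomes positive vanishes near $x=\infty$.

Our main result is Theorem~\ref{theorem:main}.
It applies, in any dimension, to stationary black holes for which some combination of the time translation and the rotations is timelike at each exterior point.
This includes the static and the circular stationary axisymmetric metrics.
The Dirac field may be massive and coupled to a gauge field whose electric potential is constant on the horizon.
Nothing is assumed about the behaviour of the metric or the gauge field at infinity.
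We prove:
\begin{itemize}
   \item \emph{If the horizon is non-extreme, then $H$ has purely absolutely continuous spectrum.}
   Every solution decays locally, and there is no Dirac hair (Corollary~\ref{cor:nohair}).
   \item \emph{If the horizon is extreme and has the usual near-horizon geometry, then $H$ has no singular continuous spectrum, and for each azimuthal number the synchronised frequency is the only possible eigenvalue.}
\end{itemize}
Thus, in this whole class, bound states can arise only in the way discovered by Schmid.

The proof builds on several older ideas.
Monotone functionals for the absence of embedded eigenvalues go back to Kato~\cite{Kat59}, and the logarithmic convexity argument in section~\ref{sec:uniqueness} is modelled on Agmon and Nirenberg~\cite{AN67}.
Related uniqueness theorems are due to Berthier and Georgescu~\cite{BG87} for Dirac operators in flat space, and to Mazzeo~\cite{Maz91} and Ito and Skibsted~\cite{IS13} for Laplacians on manifolds with an expanding end.
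The passage from solutions to spectral measures is in the spirit of the subordinacy theory of Gilbert and Pearson~\cite{GP87}.

In section~\ref{sec:forms} we introduce the systems~\eqref{eq:intro} and derive the monotonicity formula.
The uniqueness theorem is proved in section~\ref{sec:uniqueness}, and section~\ref{sec:application} deals with the Dirac equation.
We close in section~\ref{subsec:KN} with the Kerr-Newman metric, where the exceptional eigenvalue does occur.

\section{Block operator systems and related quadratic forms}
\label{sec:forms}

For $j=1,2$ let $\fd_j\subseteq\fh_j$ be Hilbert spaces with continuous embedding, and set $\fh=\fh_1\oplus\fh_2$ and $\fd=\fd_1\oplus\fd_2$.
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $\fh$; the latter is linear in the second argument.
For $x\ge x_0$ we consider block operator matrices $\mT(x)=\mA(x)+\mW(x)$ on $\fd$, and we set
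\begin{align*}
   \mA=\begin{pmatrix} 0 & T_{12}\\ T_{21} & 0\end{pmatrix},\qquad
   \mW=\begin{pmatrix} T_{11} & 0\\ 0 & T_{22}\end{pmatrix},\qquad
   J=\begin{pmatrix} 1 & 0\\ 0 & -1\end{pmatrix}.
\end{align*}
Given $\tau\in\R$ and a positive function $N\in C^2[x_0,\infty)$, define
\begin{align*}
   L_\tau u\, :=\, -iJu' + N\mT u-\tau u,\qquad u\in C^1([x_0,\infty),\fd).
\end{align*}
The following conditions are in force throughout sections~\ref{sec:forms} and~\ref{sec:uniqueness}.
\begin{condlist}
   \item[(A1)] $\mA(x)$ is symmetric, and it is continuously differentiable in $x$ as a bounded operator from $\fd$ to $\fh$.
   \item[(D1)] $\mW(x)$ is bounded and selfadjoint on $\fh$ and continuously differentiable in $x$, and $\sup_x\|\mW(x)\|<\infty$.
   \item[(N1)] $N(x)\to0$ as $x\to\infty$, and $\kappa:=-N'/N$ satisfies, for some $C>0$,
   \[ C^{-1}N\le\kappa\le C,\qquad |\kappa'|\le C\kappa N. \]
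   \item[(T1)] $\|\mA'w\|+\|\mW'w\|\le C\kappa N\,(\|\mA w\|+\|w\|)$ for all $w\in\fd$ and $x\ge x_0$.
\end{condlist}
In addition, we require one of the two conditions
\begin{condlist}
   \item[(N2)] $\inf\kappa>0$;
   \item[(N2$'$)] $\kappa(x)\to0$ as $x\to\infty$, and $\tau\ne0$.
\end{condlist}
The letters $c,C$ and the symbol $O(\cdot)$ refer to positive constants which may depend on $\tau$, but not on $x$ or $u$.

\begin{remark}\label{remark:N}
   By (N1), the function $N$ is decreasing, $\int^\infty\kappa=\infty$, and $\int^\infty\kappa N^s<\infty$ for every $s>0$.
   Under either (N2) or (N2$'$), the function
   $\nu:=\sqrt{4\tau^2+\kappa^2}$
   lies between two positive constants.
\end{remark}

Since $\mA$ anticommutes with $J$, the operator $\mS:=-iJ\mA$ is symmetric, and $\|\mS w\|=\|\mA w\|$.
The equation $L_\tau u=f$ is equivalent to
\begin{align}\label{eq:ode}
   u'\ =\ iJ(\tau-N\mT)u+iJf\ =\ N\mS u+iJ(\tau-N\mW)u+iJf .
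\end{align}
With $u$ we associate the real functions
\begin{gather*}
   \rho:=\|u\|,\qquad \alpha:=N\|\mA u\|,\qquad \eta:=\rho+\alpha,\\
   B:=N\,(u,\mS u),\qquad G:=\bigl(u,(\tau-N\mT)u\bigr).
\end{gather*}
Note that $|B|\le\rho\alpha$ and $|G|\le C\rho\eta$.

\begin{lemma}\label{lemma:identities}
   Let $u\in C^1([x_0,\infty),\fd)$ and $f=L_\tau u$. Then
   \begin{align}
      \label{eq:rho}
      (\rho^2)'\ &=\ 2B+O(\eta\|f\|),\\
      \label{eq:G}
      G'\ &=\ \kappa(\tau\rho^2-G)+O(\kappa N\rho\eta+\eta\|f\|),\\
      \label{eq:B}
      B'\ &=\ -\kappa B+2\alpha^2-2\tau(\tau\rho^2-G)+O(N\rho\eta+\eta\|f\|).
   \end{align}
\end{lemma}
\begin{proof}
   Formula~\eqref{eq:rho} follows from~\eqref{eq:ode} because $iJ(\tau-N\mW)$ is skew-adjoint.
   Condition (T1) gives
   \begin{align}\label{eq:deriv}
      N\|\mT'u\|+N\|\mS'u\|\ \le\ C\kappa N\eta .
   \end{align}
   By the symmetry of $\mT$,
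   \begin{align*}
      G'\ =\ \kappa N(u,\mT u)-N(u,\mT'u)+2\re\bigl((\tau-N\mT)u,\,u'\bigr).
   \end{align*}
   Here $N(u,\mT u)=\tau\rho^2-G$.
   Since $\re(w,iJw)=0$ for all $w$, the first form of~\eqref{eq:ode} shows that only $iJf$ contributes to the last term.
   This proves~\eqref{eq:G}.
   Similarly, the second form of~\eqref{eq:ode} gives
   \begin{align*}
      B'\ &=\ -\kappa B+N(u,\mS'u)+2\re(N\mS u,u')\\
      &=\ -\kappa B+N(u,\mS'u)+2\alpha^2-2\re\bigl(N\mA u,\,(\tau-N\mW)u+f\bigr).
   \end{align*}
   As $N(u,\mA u)=\tau\rho^2-G+O(N\rho^2)$, we obtain~\eqref{eq:B}.
\end{proof}

We denote the norm of $L^2([x_0,\infty),\fh)$ by $\|\cdot\|_2$.

\begin{lemma}\label{lemma:cacc}
   If $u$ and $f=L_\tau u$ are square integrable, then
   $\int_{x_0+1}^\infty\eta^2\le C\,(\|u\|_2^2+\|f\|_2^2)$.
\end{lemma}
\begin{proof}
   From~\eqref{eq:B} we get $\alpha^2\le B'+C(\rho^2+\|f\|^2)$.
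   Let $\chi\in C_0^\infty(x_0,\infty)$ with $0\le\chi\le1$ and $|\chi'|\le2$.
   Multiplying by $\chi^2$ and integrating by parts, we find
   \begin{align*}
      \int\chi^2\alpha^2\ \le\ 4\int\chi\alpha\rho+C\,(\|u\|_2^2+\|f\|_2^2).
   \end{align*}
   Use $4\chi\alpha\rho\le\frac12\chi^2\alpha^2+8\rho^2$ and let $\chi$ increase to $1$ on $[x_0+1,\infty)$.
\end{proof}

The indefinite terms in Lemma~\ref{lemma:identities} cancel in the combination
\begin{align*}
   \Phi\ :=\ 4\tau G+\kappa^2\rho^2+2\kappa B .
\end{align*}
This yields the monotonicity principle.

\begin{proposition}\label{prop:monotone}
   There are $\gamma>0$ and $x_1\ge x_0+1$ with the following property.
   For every $u\in C^1([x_0,\infty),\fd)$, the functions $\Phi$ and $F:=e^{-\gamma N}\Phi$ satisfy on $[x_1,\infty)$
   \begin{gather}
      \label{eq:Phi}
      \Phi\ \ge\ \tfrac12\nu^2\rho^2-2\nu\rho\alpha,\qquad |\Phi|\ \le\ C\rho\eta,\\
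      \label{eq:monotone}
      F'\ \ge\ 3e^{-\gamma N}\kappa\,\alpha^2-C\eta\,\|L_\tau u\|.
   \end{gather}
\end{proposition}
\begin{proof}
   By definition,
   \begin{align*}
      \Phi\ =\ \nu^2\rho^2-\bigl(u,(4\tau+2i\kappa J)N\mA u\bigr)-4\tau N(u,\mW u).
   \end{align*}
   Since $\|4\tau+2i\kappa J\|=2\nu$, $\inf\nu>0$ and $N\to0$, we obtain~\eqref{eq:Phi} for large $x$.
   It follows that $\Phi\ge\frac14\nu^2\rho^2-4\alpha^2$, hence
   $\eta^2\le C_1\Phi+C_2\alpha^2$
   with positive constants $C_1$, $C_2$.

   Let $f=L_\tau u$. Lemma~\ref{lemma:identities} and the bound on $\kappa'$ in (N1) show that
   \begin{align*}
      \Phi'\ &=\ 4\tau G'+\kappa^2(\rho^2)'+2\kappa B'+2\kappa'(\kappa\rho^2+B)\\
      &\ge\ 4\kappa\alpha^2-C_3\kappa N\eta^2-C\eta\|f\|\\
      &\ge\ (4-C_2C_3N)\,\kappa\alpha^2-C_1C_3\,\kappa N\Phi-C\eta\|f\|.
   \end{align*}
   Set $\gamma=C_1C_3$ and take $x_1$ so large that also $C_2C_3N(x_1)\le1$.
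   Then~\eqref{eq:monotone} follows from $F'=e^{-\gamma N}(\Phi'+\gamma\kappa N\Phi)$.
\end{proof}

\begin{corollary}\label{cor:upper}
   If $u$ and $L_\tau u$ are square integrable, then
   \begin{align*}
      F(x)\ \le\ C\,\|L_\tau u\|_2\,\bigl(\|u\|_2+\|L_\tau u\|_2\bigr),\qquad x\ge x_1.
   \end{align*}
\end{corollary}
\begin{proof}
   By~\eqref{eq:Phi} and Lemma~\ref{lemma:cacc}, $F$ is integrable, so it tends to $0$ along some sequence of points tending to $\infty$.
   Hence~\eqref{eq:monotone} gives $F(x)\le C\int_x^\infty\eta\,\|L_\tau u\|$.
   Apply the Cauchy-Schwarz inequality and Lemma~\ref{lemma:cacc} again.
\end{proof}

\section{Uniqueness theorem for the system $L_\tau$}
\label{sec:uniqueness}

We now study the solutions of $L_\tau u=0$ for which $F$ never becomes positive.
The first lemma shows that they decay, and that $\tau G$ is negative up to a small error.

\begin{lemma}\label{lemma:decay}
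   Suppose that $L_\tau u=0$ and that $F\le0$ on $[x_1,\infty)$.
   Then, for $x\ge x_1$, the integral $Q(x):=\int_x^\infty\kappa N^{-1}\rho^2$ is finite and
   \begin{gather}
      \label{eq:tail}
      \int_x^\infty\kappa\eta^2\ \le\ C\rho(x)\eta(x),\\
      \label{eq:sign}
      \tau G\ \le\ -\tfrac12\tau^2NQ+CN^2\rho\eta.
   \end{gather}
\end{lemma}
\begin{proof}
   Since $\Phi\le0$, the first inequality in~\eqref{eq:Phi} implies $\nu\rho\le4\alpha$ and $|\Phi|\le2\alpha^2$.
   Therefore~\eqref{eq:monotone} gives both
   \begin{align*}
      F'\ \ge\ c\,\kappa\eta^2\qquad\text{and}\qquad F'\ \ge\ \tfrac32\kappa|F|.
   \end{align*}
   By the first of these, $I(x):=\int_x^\infty\kappa\eta^2\le C|F(x)|$, which proves~\eqref{eq:tail}.
   By the second, $|F|\le C_uN^{3/2}$ with a constant $C_u$ depending on $u$.
   An integration by parts now shows that
   \begin{align*}
      \int_{x_1}^\infty\frac{\kappa\eta^2}{N}\ \le\ \frac{I(x_1)}{N(x_1)}+\int_{x_1}^\infty\frac{\kappa I}{N}\ <\ \infty .
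   \end{align*}
   In particular, $Q$ is finite.
   Since $\int^\infty\kappa=\infty$ and $|G|\le C\eta^2$, we also have $\liminf_{x\to\infty}|G|/N=0$.

   Formula~\eqref{eq:G} can be written as $(G/N)'=\tau\kappa N^{-1}\rho^2+O(\kappa\rho\eta)$.
   We multiply by $\tau$ and integrate from $x$ to $\infty$:
   \begin{align*}
      \frac{\tau G}{N}\ \le\ -\tau^2Q+C|\tau|\int_x^\infty\kappa\rho\eta
      \ \le\ -\frac{\tau^2}{2}\,Q+C\int_x^\infty\kappa N\eta^2 .
   \end{align*}
   The last integral is at most $N(x)I(x)$, so~\eqref{eq:sign} follows from~\eqref{eq:tail}.
\end{proof}

Next we use~\eqref{eq:sign} to bound $\rho$ from below.

\begin{proposition}\label{prop:rigid}
   If $L_\tau u=0$ and $F\le0$ on $[x_1,\infty)$, then $u(x)=0$ for all sufficiently large~$x$.
\end{proposition}
\begin{proof}
   If $u$ vanishes at some point of $[x_1,\infty)$, then by~\eqref{eq:tail} it vanishes to the right of that point.
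   So assume that $\rho>0$ on $[x_1,\infty)$.
   We shall prove $\liminf_{x\to\infty}\rho>0$, which contradicts~\eqref{eq:tail} because $\int^\infty\kappa=\infty$.

   Define
   \begin{align*}
      b\, :=\, \rho^{-2}(u,\mS u),\qquad w\, :=\, u'-Nb\,u.
   \end{align*}
   By~\eqref{eq:rho} we have $\rho'/\rho=Nb$ and $\re(u,w)=0$.
   From~\eqref{eq:ode} we obtain
   \begin{align}\label{eq:w}
      N\mS u\, =\, w+Nb\,u-iJ(\tau-N\mW)u,\qquad \re(iJu,w)\, =\, \re(iJu,u')\, =\, G.
   \end{align}
   Differentiating $b$ and inserting~\eqref{eq:w}, we find
   \begin{align*}
      N\rho^2b'\ &=\ N(u,\mS'u)+2\re(N\mS u,w)\\
      &=\ N(u,\mS'u)+2\|w\|^2-2\tau G+2N\re(iJ\mW u,w)\\
      &\ge\ 2\|w\|^2+\tau^2NQ-C\kappa N\rho\eta-CN\rho\|w\|.
   \end{align*}
   In the last step we used~\eqref{eq:deriv}, \eqref{eq:sign} and $N\le C\kappa$.
   By~\eqref{eq:w} we have $\eta\le\|w\|+(C+N|b|)\rho$.
   The terms containing $w$ are then bounded from below by $2\|w\|^2-CN\rho\|w\|\ge-CN^2\rho^2\ge-C\kappa N\rho^2$.
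   Thus
   \begin{align}\label{eq:b}
      b'\ \ge\ \tau^2\rho^{-2}Q-C\kappa\,(1+N|b|).
   \end{align}
   For the rest of the proof the constants may depend on $u$.
   By~\eqref{eq:b}, the negative part $b_-=\max\{-b,0\}$ satisfies $b_-'\le C\kappa+C\kappa Nb_-$ almost everywhere.
   Since $\kappa N$ is integrable, Gronwall's inequality gives $b_-\le C(1+|\log N|)$.
   Consequently,
   \begin{align}\label{eq:lower}
      \rho'/\rho\ \ge\ -Nb_-\ \ge\ -CN^{1/2}.
   \end{align}

   If (N2) holds, then $N$ decays exponentially, and~\eqref{eq:lower} shows that $\rho$ is bounded from below by a positive constant.

   Now assume (N2$'$).
   By~\eqref{eq:lower} we have $\rho(x+s)\ge c\rho(x)$ for $0\le s\le1$.
   Together with $\kappa/N\ge c$ this gives $Q\ge c\rho^2$.
   Since $\tau\ne0$, $\kappa\to0$ and $Nb_-$ is bounded, \eqref{eq:b} implies that $b'(x)\ge c>0$ at every sufficiently large $x$ with $b(x)\le0$.
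   Hence $b$ is eventually positive, and $\rho$ is eventually increasing.
\end{proof}

The following theorem excludes square integrable solutions, and also the weaker kind of solution which is produced by singular continuous spectrum.

\begin{theorem}\label{theorem:unique}
   Assume {\upshape(A1)}, {\upshape(D1)}, {\upshape(N1)}, {\upshape(T1)} and either {\upshape(N2)} or {\upshape(N2$'$)}.
   Let $u,u_j\in C^1([x_0,\infty),\fd)$ be such that $L_\tau u=0$ and $u_j(x)\to u(x)$ in $\fd$ for every $x$.
   If $u_j$ and $L_\tau u_j$ are square integrable and
   \begin{align*}
      \|L_\tau u_j\|_2\,\bigl(\|u_j\|_2+\|L_\tau u_j\|_2\bigr)\ \longrightarrow\ 0,\qquad j\to\infty,
   \end{align*}
   then $u(x)=0$ for all sufficiently large $x$.
\end{theorem}
\begin{proof}
   For fixed $x\ge x_1$, the number $F(x)$ is a continuous quadratic form in $u(x)\in\fd$.
   Corollary~\ref{cor:upper}, applied to $u_j$, therefore shows that $F\le0$ for the limit $u$.
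   Now use Proposition~\ref{prop:rigid}.
\end{proof}

\section{Application to the Dirac equation outside a stationary black hole}
\label{sec:application}

Let $(\mM,g)$ be a connected, smooth Lorentzian spin manifold of dimension at least three and of signature $(-,+,\dots,+)$.
Let $E_0$ be a Hermitian vector bundle with a unitary connection, the gauge field, and let $m$ be a Hermitian endomorphism of $E_0$, the mass.
On the tensor product $E$ of the spinor bundle with $E_0$ we consider the Dirac operator
\begin{align*}
   \FD\, =\, -i\sum\nolimits_j c(\rd x^j)\nabla_j+m,\qquad\qquad c(\xi)^2=-g^{-1}(\xi,\xi).
\end{align*}
Recall that $E$ carries an indefinite Hermitian form $\langle\cdot,\cdot\rangle$ for which the Clifford multiplication $c(\xi)$ is symmetric and $\FD$ is formally symmetric.
The form $\langle\cdot,c(\xi)\,\cdot\rangle$ is positive definite if $\xi$ is timelike and positive on future directed vectors.

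We assume that the spacetime is stationary in the following sense.
\begin{condlist}
   \item[(M1)] $\mM=\R_t\times\Sigma$, where $\rd t$ is timelike and $t$ increases to the future.
   A torus $\T$, possibly trivial, with Lie algebra $\ft$ acts on $\Sigma$.
   The group $\R\times\T$ acts on $\mM$ by isometries.
   The action lifts to the spin structure and unitarily to $E_0$, and it preserves the connection and $m$.
   \item[(M2)] At every point of $\mM$, some Killing field in $\R\partial_t\oplus\ft$ is timelike.
\end{condlist}
``Invariant'' always refers to $\R\times\T$, and $\mL_X$ denotes the derivative of sections defined by the action of $X\in\R\partial_t\oplus\ft$.
The next three conditions describe one horizon.
Any further horizons or ends of $\Sigma$ are arbitrary.
\begin{condlist}
   \item[(H1)] $\mM$ is the interior of a Lorentzian manifold with boundary, to which the bundles, the connection, $m$ and the group action extend smoothly.
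   The boundary, called the \emph{horizon}, has a collar $\R_v\times[0,r_0]_r\times S$ with a closed manifold $S$.
   There the time translations shift $v$, the torus acts on $S$, and
   \[ t\, =\, v+x(r)+h,\qquad \frac{\rd x}{\rd r}=-\frac1{\mu(r)}. \]
   The function $\mu\in C^\infty[0,r_0]$ is positive for $r>0$ and has a simple or a double zero at $r=0$.
   The function $h$ is invariant, and $\mu|\partial_rh|+\sqrt\mu\,|\rd_Sh|\to0$ uniformly as $r\to0$.
   \item[(H2)] The function $p:=g^{-1}(\rd r,\rd v)$ is positive, and
   \[ p^{-1}\grad r\, =\, K+rZ+\mu R,\qquad K=\partial_t+Y, \]
   with $Y,Z\in\ft$ and a smooth vector field $R$.
   On the horizon, $Rr=1$ and $K$ is future directed.
   \item[(H3)] Over the horizon, $\nabla_K-\mL_K=iV$ on $E_0$ with a real constant $V$.
\end{condlist}
The horizon is called \emph{non-extreme} if the zero of $\mu$ is simple, and \emph{extreme} if it is double.

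\begin{remark}\label{remark:conditions}
   \begin{enumerate}
      \item[(i)] Condition (M2) allows ergoregions.
      It holds whenever the normal of the slices $\{t=\mathrm{const}\}$ is tangent to the group orbits.
      This is so for static metrics and for circular metrics
      \[ g=-f^2\,\rd t^2+\sum\nolimits_{i,j}f_{ij}\,(\rd\varphi^i-\Omega^i\rd t)(\rd\varphi^j-\Omega^j\rd t)+g_\perp, \]
      where the coefficients and the Riemannian metric $g_\perp$ live on the orbit space.

      \item[(ii)] Condition (H1) says that $v$ is an Eddington-Finkelstein coordinate for $t$.
      The term $h$ may be any invariant smooth function of $\sqrt r$ and of the point of $S$, as it is for slices ending at a bifurcation surface.

      \item[(iii)] Condition (H2) is automatic for a future Killing horizon of $K$ with constant surface gravity $\kappa_0>0$.
      Indeed, $\grad r=pK$ on the horizon, so $Z=0$ and $\mu=2\kappa_0r$ define a smooth field $R$.
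      Then $g(K,K)=-\mu\,g(R,K)$, and on the horizon $\rd(g(K,K))=-2\kappa_0(Rr)K^\flat$.
      Hence $Rr=1$ by the definition of the surface gravity.

      For an extreme horizon, (H2) holds if the near-horizon limit has the form
      \[ p^{-1}\bigl(-\mu_0r^2\rd v^2+2\,\rd v\,\rd r\bigr)+g_S(\rd y-rZ\,\rd v,\ \rd y-rZ\,\rd v) \]
      with a constant $\mu_0>0$, in coordinates with $K=\partial_v$.
      This form was derived from the field equations for a large class of theories by Kunduri, Lucietti and Reall~\cite{KLR07}.

      \item[(iv)] Condition (H3) says that the co-rotating electric potential is constant on the horizon.
      For a Maxwell field it is the electromagnetic part of the zeroth law.
   \end{enumerate}
\end{remark}

Write the volume element of $\mM$ as $\rd t\,\rd\sigma$ with a density $\rd\sigma$ on $\Sigma$.
For $O\subseteq\Sigma$ set
\begin{align*}
   (\psi,\phi)_O\, :=\, \int_O\langle\psi,c(\rd t)\phi\rangle\,\rd\sigma,\qquad \|\psi\|_O^2:=(\psi,\psi)_O,
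\end{align*}
and let $\hil$ be the Hilbert space of sections with $\|\psi\|_\Sigma<\infty$.
The identity
$c(\rd t)^{-1}\FD=-i\partial_t+H_0$
defines a differential operator $H_0$ on $\Sigma$ which is symmetric on $C_0^\infty$.
We let $H$ be \emph{any} selfadjoint extension which commutes with $\T$.
This covers, for instance, anti-de Sitter boundary conditions.
If the slices are Cauchy surfaces, then $H_0$ is essentially selfadjoint by Chernoff's argument~\cite{Che73}, and $H$ is its closure.

A section has \emph{weight} $k\in\ft^*$ if $\mL_X\psi=ik(X)\psi$ for all $X\in\ft$.
The space $\hil$ is the orthogonal sum of the weight spaces $\hil_k$, and these reduce $H$.
The \emph{synchronised frequency} is
\begin{align*}
   \om_k\ :=\ k(Y)+V.
\end{align*}
Finally, $U\subseteq\Sigma$ denotes the part of the slice where $0<r\le r_0$, and $x_0:=x(r_0)$.

\subsection{The angular operator near the horizon}

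We show that the Dirac equation over $U$ is a system of the kind studied in section~\ref{sec:forms}.

\begin{proposition}\label{prop:normal}
   Let $r_0$ be sufficiently small.
   Fix a weight $k$ and $\om\in\R$, and put $\tau=\om-\om_k$ and $N=\sqrt\mu$.
   Then there are
   \begin{itemize}
      \item spaces $\fd\subseteq\fh$ and block operator matrices $\mT(x)$ such that {\upshape(A1)}, {\upshape(D1)}, {\upshape(N1)} and {\upshape(T1)} hold,
      \item selfadjoint operators $M(x)$ on $\fh$ with $\frac12\le M(x)\le2$,
      \item an injective linear map $\psi\mapsto\widetilde\psi$ from the smooth sections of weight $k$ over $U$ to $C^1([x_0,\infty),\fd)$, which turns local $C^\infty$ convergence into pointwise convergence,
   \end{itemize}
   such that
   \begin{align}\label{eq:normal}
      (\psi,\phi)_U\, =\, \int_{x_0}^\infty(\widetilde\psi,M\widetilde\phi)\,\rd x,\qquad\qquad
      L_\tau\widetilde\psi\, =\, M\bigl((H_0-\om)\psi\bigr)^{\sim}.
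   \end{align}
   Moreover, $\widetilde\psi(x)=0$ only if $\psi$ vanishes on the corresponding level set of $r$.
   Condition {\upshape(N2)} holds if the horizon is non-extreme, and {\upshape(N2$'$)} holds if it is extreme and $\om\ne\om_k$.
\end{proposition}

\begin{proof}
   \emph{Step 1: a null frame.}
   Replacing $y\in S$ by $\exp(-vY)y$, we may assume that $K=\partial_v$.
   The field $R$ is invariant, and $Rv=0$ by the definition of $p$.
   Transporting $y$ along $R/(Rr)$, we may also assume that $R=(Rr)\partial_r$.
   These changes affect neither the action of $\T$ nor the condition on $h$.

   For $\xi\in T^*S$ put $\hat\xi:=\xi-r\,\xi(Z)\,\rd v$.
   By (H2), the bundle $\mV$ of these covectors is orthogonal to $\rd r$.
   On the horizon it is a complement of the null covector $\rd r$ in $(\rd r)^\perp$, so it is spacelike for small $r$.
   Hence $\mV^\perp$ is a Lorentzian plane bundle containing $\rd r$.
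   It is the sum of two null line bundles, the first of which is spanned by $\rd r$ on the horizon.
   Let $\ell$ be the component of $-\rd r$ in the first, and let $\lb$ be the section of the second with $g^{-1}(\ell,\lb)=-\frac12$.
   Both are invariant, smooth up to $r=0$ and nonnegative on future directed vectors.
   Since $g^{-1}(\rd r,\rd r)=p\mu\,Rr$, we have
   \begin{align*}
      -\rd r\, =\, \ell-\mu q\,\lb,\qquad q:=p\,Rr>0,
   \end{align*}
   and $q=p$ on the horizon.

   Put $\beta:=c(\ell+\lb)$ and equip $E$ with the positive definite product $\langle\cdot,\beta\,\cdot\rangle$.
   Every $\beta c(\xi)$ is Hermitian for this product.
   By the Clifford relations,
   \begin{align*}
      \Pi_1:=\beta c(\ell)=c(\lb)c(\ell),\qquad \Pi_2:=\beta c(\lb)=c(\ell)c(\lb)
   \end{align*}
   are complementary orthogonal projections, and $\Pi_2\beta=c(\ell)$.
   In the resulting splitting $E=E_1\oplus E_2$ we have
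   \begin{align*}
      -\beta c(\rd r)\, =\, \Gamma\, :=\, \diag(1,-\mu q).
   \end{align*}
   Since $c(\hat\xi)$ commutes with $\Pi_1$ and $\Pi_2$ while $\beta$ exchanges $E_1$ and $E_2$, the matrix $\beta c(\hat\xi)$ is off-diagonal.
   It is invertible for $\xi\ne0$.

   \emph{Step 2: reduction to $\{v=0\}$.}
   By a \emph{mode} we mean a section $\Psi=e^{-i\om t}\psi$ with $\psi$ of weight $k$.
   It satisfies $\mL_K\Psi=-i(\om-k(Y))\Psi$, and on the collar it is determined by its restriction to $\{v=0\}=[0,r_0]\times S$.
   We identify the fibres of $E_1$ and of $E_2$ along $\partial_r$ by means of invariant unitary connections.
   We also multiply all sections by a positive invariant function, equal to $1$ at $r=0$, so that the density $\rd\sigma$ is replaced by a product $\rd r\,\rd S$.

   A general covector can be written as
   \[ \xi_r\,\rd r+\xi_v\,\rd v+\xi\ =\ \xi_r\,\rd r+\bigl(\xi_v+r\,\xi(Z)\bigr)\rd v+\hat\xi . \]
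   Hence the invariant, formally symmetric operator $\beta\FD+i\beta c(\rd v)(\mL_K+r\mL_Z)$ has the principal symbol $-\Gamma\xi_r+\beta c(\hat\xi)$.
   On modes, the added term acts as multiplication by a smooth Hermitian matrix.
   Therefore, on modes,
   \begin{align}\label{eq:reduced}
      \beta\FD\ =\ i\bigl(\Gamma\partial_r+\tfrac12(\partial_r\Gamma)\bigr)+\mB(r),\qquad
      \mB=\begin{pmatrix}B_{11}&B_{12}\\ B_{21}&B_{22}\end{pmatrix}.
   \end{align}
   Here $\mB(r)$ is a symmetric first order differential operator on $S$ which commutes with $\T$ and is smooth in $r\in[0,r_0]$.
   Its principal symbol is $\beta c(\hat\xi)$.
   So $B_{11}$ and $B_{22}$ have order zero, and the off-diagonal part is elliptic.
   Let $\fh_j$ and $\fd_j$ consist of the sections of weight $k$ in $L^2(S,E_j)$ and in $W^{1,2}(S,E_j)$, respectively.

   \emph{Step 3: the entry $B_{22}$ on the horizon.}
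   We claim that
   \begin{align}\label{eq:B22}
      B_{22}(0)\, =\, -2\tau q\qquad\text{on }\fh_2.
   \end{align}
   Write $c_K=c(K^\flat)$, $\FD_0=\sum_jc(\rd x^j)\nabla_j$ and $\Theta=\sum_jc(\rd x^j)c(\nabla_jK^\flat)$.
   The Clifford relations give
   \begin{align*}
      \FD_0\,c_K\, =\, \Theta-c_K\FD_0-2\nabla_K .
   \end{align*}
   On the horizon we have $K^\flat=\rd r/p=-\ell/p$, hence $c_K^2=0$ and $\rd K^\flat=K^\flat\wedge\zeta$ with a real covector $\zeta$.
   As $K$ is a Killing field, it follows that there $\Theta=\frac12[c_K,c(\zeta)]$ and $c_K\Theta=\zeta(K)\,c_K$.
   By (H3) and Kosmann's formula for the Lie derivative of spinors~\cite{Kos71}, $\nabla_K-\mL_K-iV$ is a real multiple of $\Theta$ on the horizon.

   Let $\Psi=c_K\Psi^0$, where $\Psi^0$ is a mode which is smooth up to $r=0$.
   The preceding identities show that, on the horizon,
   \begin{align*}
      \Pi_2\beta\FD\Psi\ =\ -p\,c_K\FD\,c_K\Psi^0\ =\ ip\,c_K(\Theta-2\nabla_K)\Psi^0\ =\ (-2\tau p+i\vartheta)\Psi
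   \end{align*}
   with a real invariant function $\vartheta$.
   On the horizon $\Psi$ is a section of $E_2$, and every smooth element of $\fh_2$ arises in this way.
   By~\eqref{eq:reduced}, the left hand side equals $\bigl(B_{22}(0)-\frac i2\mu'(0)q\bigr)\Psi$.
   Comparing the symmetric parts gives~\eqref{eq:B22}.

   \emph{Step 4: rescaling.}
   Let $\Xi:=\diag(1,\sqrt{\mu q}\,)$, so that $\Gamma\partial_r+\frac12(\partial_r\Gamma)=\Xi J\,\partial_r\circ\Xi$, and define
   \begin{align*}
      \widetilde\psi\, :=\, e^{i\tau x}\,\Xi\,\Psi\big|_{v=0},\qquad\qquad
      M\, :=\, \mu\,\Xi^{-1}\beta c(\rd t)\,\Xi^{-1}.
   \end{align*}
   Since $\mu\partial_r=-\partial_x$, formula~\eqref{eq:reduced} becomes
   $\mu\,e^{i\tau x}\,\Xi^{-1}\beta\FD\Psi=L_\tau\widetilde\psi$ with the angular operator
   \begin{align*}
      \mT\ =\ \begin{pmatrix} NB_{11} & B_{12}\,q^{-1/2}\\[0.5ex] q^{-1/2}B_{21} & N^{-1}(q^{-1}B_{22}+2\tau)\end{pmatrix}.
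   \end{align*}
   Together with $\FD\Psi=e^{-i\om t}c(\rd t)(H_0-\om)\psi$ and $|\rd r|=\mu\,\rd x$, this proves~\eqref{eq:normal}.

   To estimate $M$, note that $\rd t=\rd v-(\mu^{-1}-\partial_rh)\,\rd r+\rd_Sh$ and that $\rd_Sh\in\mV$ because $Zh=0$.
   The coefficient of $\lb$ in $\rd v$ is $-2g^{-1}(\rd v,\ell)=2q+O(r)$.
   Hence
   \begin{align*}
      M\ =\ 2\Pi_2+O(N)+(1-\mu\,\partial_rh)J+O(N|\rd_Sh|)\ \longrightarrow\ 1,\qquad r\to0,
   \end{align*}
   and $\frac12\le M\le2$ if $r_0$ is small. This choice of $r_0$ does not depend on $k$ or $\om$.

   It remains to check the conditions of section~\ref{sec:forms}.
   We have $\kappa=\frac12\mu'(r)$ and $\rd\kappa/\rd x=-\frac12N^2\mu''(r)$.
   The zero of $\mu$ has order at most two, so $N\le C\kappa$ for small $r_0$.
   This gives (N1) and the assertions on (N2) and (N2$'$).
   For both orders of the zero, $r$ and $r/N$ are smooth functions of $N$ up to $N=0$.
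   By~\eqref{eq:B22}, the same is true of $\mT$.
   Thus (A1) and (D1) hold.
   Finally, (T1) follows from $\rd/\rd x=-\kappa N\,\rd/\rd N$ and from the elliptic estimate $\|w\|_{W^{1,2}}\le C(\|\mA w\|+\|w\|)$ on $S$, which is uniform up to $N=0$.
\end{proof}

\subsection{The spectrum of $H$}

Given a weight $k$, we call $\om\in\R$ \emph{admissible} if the horizon is non-extreme or $\om\ne\om_k$.

\begin{lemma}\label{lemma:vanish}
   Let $\psi$ be a smooth section of weight $k$ over $\Sigma$ with $H_0\psi=\om\psi$, $\om\in\R$.
   \begin{enumerate}
      \item[\upshape(i)] If $\psi$ vanishes on a nonempty open set, then $\psi=0$.
      \item[\upshape(ii)] Let $\om$ be admissible, and let $\psi_j\to\psi$ locally in $C^\infty$, where the $\psi_j$ have weight $k$.
      If $\psi_j$ and $f_j:=(H_0-\om)\psi_j$ are square integrable over $U$ and
      $\|f_j\|_U(\|\psi_j\|_U+\|f_j\|_U)\to0$,
      then $\psi=0$.
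      In particular, $\|\psi\|_U<\infty$ implies $\psi=0$.
   \end{enumerate}
\end{lemma}
\begin{proof}
   (i) By (M2), near any given point there are coordinates in which $\partial_0$ is a timelike element of $\R\partial_t\oplus\ft$.
   In a frame invariant under $\partial_0$ we have $e^{-i\om t}\psi=e^{isx^0}\phi$ with $s\in\R$ and $\phi$ independent of $x^0$.
   Thus $\phi$ solves a first order system with principal part $\sum_{j\ge1}c(\rd x^j)\partial_j$.
   Applying this principal part once more, we obtain a second order system with the scalar principal part $\sum_{i,j\ge1}g^{ij}\partial_i\partial_j$.
   It is elliptic, because a nonzero covector which annihilates a timelike vector is spacelike.
   By Aronszajn's theorem~\cite{Aro57}, a solution of such a system which has a zero of infinite order vanishes near that zero.
   Hence the set of zeros of infinite order is open and closed, and $\mM$ is connected.

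   (ii) By Proposition~\ref{prop:normal} and Theorem~\ref{theorem:unique}, $\psi$ vanishes near the horizon. Now use (i).
\end{proof}

Let $\EE$ be the spectral measure of $H$ and $I_{\om,\eps}:=[\om-\eps,\om+\eps]$.
We need the following form of the classical expansion in generalised eigenfunctions.

\begin{lemma}\label{lemma:expansion}
   Let $\psi\in\hil_k$ and $\varrho:=\|\EE(\cdot)\psi\|_\Sigma^2$.
   For $\varrho$-almost every $\om$, the sections
   \begin{align*}
      \psi_{\om,\eps}\, :=\, \varrho(I_{\om,\eps})^{-1}\,\EE(I_{\om,\eps})\psi
   \end{align*}
   converge locally in $C^\infty$, as $\eps\to0$, to a section $\psi_\om$ of weight $k$ with $H_0\psi_\om=\om\psi_\om$.
   If $\psi_\om=0$ for $\varrho$-almost every $\om$ in a Borel set $\Lambda$, then $\EE(\Lambda)\psi=0$.
\end{lemma}
\begin{proof}
   By (M2), a nonzero covector $\xi$ annihilating $\partial_t$ and $\ft$ is spacelike, so the symbol $c(\rd t)^{-1}c(\xi)$ of $H_0$ is invertible at $\xi$.
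   Hence $H_0$ and the operators $\mL_X$, $X\in\ft$, together form an overdetermined elliptic system on $\Sigma$.
   Consequently, for every relatively compact, smoothly bounded open set $O$ and every $j$,
   \begin{align}\label{eq:elliptic}
      \|\phi\|_{W^{j,2}(O)}\ \le\ C_{O,j,k}\,\bigl(\|H^j\phi\|_\Sigma+\|\phi\|_\Sigma\bigr),\qquad \phi\in\hil_k\cap\mathcal D(H^j).
   \end{align}
   It suffices to treat the case where $\varrho$ has bounded support.
   By~\eqref{eq:elliptic}, the map $\chi\mapsto\chi(H)\psi$ is then bounded from $L^2(\varrho)$ to $W^{j,2}(O)$ for every $j$.
   It is even a Hilbert-Schmidt map, since the embedding $W^{j',2}(O)\subseteq W^{j,2}(O)$ is Hilbert-Schmidt for large $j'$.
   Thus it has a kernel $(\om\mapsto\psi_\om)\in L^2(\varrho,W^{j,2}(O))$, that is,
   \begin{align*}
      \chi(H)\psi\, =\, \int\chi(\om)\,\psi_\om\,\rd\varrho(\om)\qquad\text{on }O.
   \end{align*}
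   This gives the last assertion.
   The kernels belonging to different $j$ and to a countable exhaustion of $\Sigma$ agree almost everywhere, so $\psi_\om$ is smooth on $\Sigma$ for almost every $\om$.
   We apply the Lebesgue-Besicovitch differentiation theorem to the Bochner integrable functions $\psi_\om$ and $\om\psi_\om$.
   It shows that $\psi_{\om,\eps}\to\psi_\om$ and $H_0\psi_{\om,\eps}\to\om\psi_\om$ in each $W^{j,2}(O)$ for $\varrho$-almost every $\om$.
\end{proof}

We can now prove our main result.
Its last part says that no wave can avoid the horizon both in the past and in the future.

\begin{theorem}\label{theorem:main}
   Assume {\upshape(M1)}, {\upshape(M2)} and {\upshape(H1)--(H3)}, and let $H$ be a selfadjoint extension of $H_0$ which commutes with $\T$.
   \begin{enumerate}
      \item[\upshape(i)] If the horizon is non-extreme, then $H$ has purely absolutely continuous spectrum.
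      \item[\upshape(ii)] If the horizon is extreme, then $H$ has no singular continuous spectrum, and $\om_k$ is the only possible eigenvalue of $H$ in $\hil_k$.
      \item[\upshape(iii)] Let $P$ be the orthogonal projection onto the closed span of the eigenvectors of $H$, so that $P=0$ in case {\upshape(i)}.
      For every $\psi\in\hil$ and every compact set $O\subseteq\Sigma$,
      \[ \lim_{t\to\pm\infty}\|e^{-itH}(\psi-P\psi)\|_O\, =\, 0. \]
      \item[\upshape(iv)] For every $\psi\in\hil\setminus\{0\}$ and every choice of $r_0$,
      \[ \liminf_{s\to\infty}\ \frac1{2s}\int_{-s}^s\|e^{-itH}\psi\|_U^2\,\rd t\ >\ 0. \]
   \end{enumerate}
\end{theorem}

\begin{proof}
   Let $\psi\in\hil_k$ and adopt the notation of Lemma~\ref{lemma:expansion}.
   Put $\delta_\eps:=\eps/\varrho(I_{\om,\eps})$.
   By the differentiation theorem for measures, $\delta_\eps$ has a finite limit as $\eps\to0$ for $\varrho$-almost every $\om$.
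   If $\varrho$ is singular, then this limit is $0$ for $\varrho$-almost every $\om$.
   For $f_\eps:=(H-\om)\psi_{\om,\eps}$ the spectral theorem gives
   \begin{align}\label{eq:sizes}
      \|\psi_{\om,\eps}\|_\Sigma^2\, =\, \delta_\eps/\eps,\qquad\qquad \|f_\eps\|_\Sigma^2\, \le\, \eps\,\delta_\eps.
   \end{align}

   (i) and (ii). Suppose that $\varrho$ is singular. Then by~\eqref{eq:sizes}
   \begin{align*}
      \|f_\eps\|_U\bigl(\|\psi_{\om,\eps}\|_U+\|f_\eps\|_U\bigr)\ \le\ (1+\eps)\,\delta_\eps\ \longrightarrow\ 0
   \end{align*}
   for $\varrho$-almost every $\om$.
   By Lemma~\ref{lemma:vanish}, $\psi_\om=0$ for $\varrho$-almost every admissible $\om$.
   Lemma~\ref{lemma:expansion} now shows that $\psi=0$ in the non-extreme case and that $\psi=\EE(\{\om_k\})\psi$ in the extreme case.

   (iii) By (i) and (ii), $\psi-P\psi$ lies in the absolutely continuous subspace.
   By linearity and density it suffices to consider an absolutely continuous vector $\phi\in\hil_k$ with bounded spectral support.
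   Then $e^{-itH}\phi\to0$ weakly by the Riemann-Lebesgue lemma.
   By~\eqref{eq:elliptic} and Rellich's theorem, the convergence is strong on compact sets.

   (iv) The weight spaces are orthogonal also over $U$, so we may assume that $\psi\in\hil_k$.
   We may also decrease $r_0$.
   Suppose that $a_j:=s_j^{-1}\int_{-s_j}^{s_j}\|e^{-itH}\psi\|_U^2\,\rd t\to0$ for some sequence $s_j\to\infty$.
   Choose $\eps_j\to0$ such that $\eps_js_j\to\infty$ and $\eps_js_ja_j\to0$.
   By Plancherel's theorem,
   \begin{align*}
      \int_\R\frac{\|\EE(I_{\om,\eps_j})\psi\|_U^2}{\eps_j}\,\rd\om
      \ =\ \frac2\pi\int_\R\frac{\sin^2\eps_jt}{\eps_jt^2}\,\|e^{-itH}\psi\|_U^2\,\rd t
      \ \le\ \eps_js_ja_j+\frac{2\|\psi\|_\Sigma^2}{\eps_js_j}\ \longrightarrow\ 0.
   \end{align*}
   Along a subsequence, the integrand on the left tends to $0$ for all $\om$ outside a Lebesgue null set $\Lambda_0$.
   By~\eqref{eq:sizes},
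   \begin{align*}
      \|f_\eps\|_U\bigl(\|\psi_{\om,\eps}\|_U+\|f_\eps\|_U\bigr)
      \ \le\ \delta_\eps^{3/2}\,\eps^{-1/2}\|\EE(I_{\om,\eps})\psi\|_U+\eps\,\delta_\eps .
   \end{align*}
   Hence $\psi_\om=0$ for $\varrho$-almost every admissible $\om\notin\Lambda_0$, and so $\varrho$ is singular.
   By (i) and (ii) we have $H\psi=\om_k\psi$.
   Then $\|e^{-itH}\psi\|_U$ is constant, hence zero, and Lemma~\ref{lemma:vanish}\,(i) gives $\psi=0$.
\end{proof}

\begin{remark}
   The theorem gives no rate of decay.
   Condition (M2) was used only for elliptic regularity and for unique continuation away from the horizon.
   We do not know whether it can be omitted.
\end{remark}

\subsection{Absence of Dirac hair}

No field equations were imposed, so the metric in Theorem~\ref{theorem:main} may be generated by the Dirac field itself.
The first part of the next corollary replaces normalisability at the horizon by regularity.
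The second part makes no assumption on the time dependence of the spinors.

\begin{corollary}\label{cor:nohair}
   Assume {\upshape(M1)}, {\upshape(M2)} and {\upshape(H1)--(H3)} with a non-extreme horizon, and let the slices be Cauchy surfaces of $\mM$.
   \begin{enumerate}
      \item[\upshape(i)] Let $\Psi=e^{-i\om t}\psi$, $\om\in\R$, be a smooth solution of $\FD\Psi=0$ which extends continuously to the horizon and satisfies $\|\psi\|_{\Sigma\setminus U}<\infty$.
      Then $\Psi=0$.
      \item[\upshape(ii)] Let $\Psi_j=e^{-itH}\psi_j$ be finitely or countably many solutions with $\sum_j\|\psi_j\|_\Sigma^2<\infty$.
      If their total current $\xi\mapsto\sum_j\langle\Psi_j,c(\xi)\Psi_j\rangle$ is invariant under time translations, then all $\Psi_j$ vanish.
   \end{enumerate}
\end{corollary}
\begin{proof}
   (i) The projections onto the weights preserve the hypotheses, so let $\psi$ have weight $k$.
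   Put $u=(u_1,u_2)^t=\widetilde\psi$.
   By~\eqref{eq:ode}, the flux $(u,Ju)$ is constant in $x$.
   Let $\chi$ be a smooth real function on $\Sigma$ which equals $1$ outside $U$ and near $x=x_0$, depends only on $x$ in $U$, and vanishes for large $x$.
   Then $\chi\psi$ and $H_0(\chi\psi)$ lie in $\hil$.
   Since $H_0$ is essentially selfadjoint, $\chi\psi\in\mathcal D(H)$.
   By~\eqref{eq:normal},
   \begin{align*}
      \bigl(\chi\psi,(H-\om)\chi\psi\bigr)_\Sigma\ =\ -i\int_{x_0}^\infty\chi\chi'\,(u,Ju)\,\rd x\ =\ \tfrac i2\,(u,Ju).
   \end{align*}
   The left hand side is real, so $(u,Ju)=0$.
   As $\Psi$ is bounded on $\{v=0\}$, we get $\|u\|^2=2\|u_2\|^2\le C\mu$.
   Since $\int_{x_0}^\infty\mu\,\rd x=r_0$, it follows that $\|\psi\|_U<\infty$, and Lemma~\ref{lemma:vanish}\,(ii) gives $\psi=0$.

   (ii) For compact $O$ the sum $\sum_j\|e^{-itH}\psi_j\|_O^2$ does not depend on $t$.
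   It tends to $0$ by Theorem~\ref{theorem:main}\,(iii) and dominated convergence.
\end{proof}

\begin{remark}
   Consider a solution of the Einstein-Dirac-Maxwell equations with normalisable Dirac fields of a common charge $e\ne0$.
   Suppose that its metric and its Maxwell field satisfy the assumptions of Corollary~\ref{cor:nohair}.
   By Maxwell's equations the total Dirac current is stationary, so the Dirac fields vanish.
   For $e=0$ the same holds if the Dirac fields are time-periodic.
   The black hole is therefore a solution of the Einstein-Maxwell equations.
   In four dimensions it is a Kerr-Newman black hole whenever the classical uniqueness theorem applies; see~\cite{CCH12} for the hypotheses of that theorem.
\end{remark}

\subsection{Comparison with the Kerr-Newman case}
\label{subsec:KN}

Consider the Kerr-Newman metric with mass $\mathsf M$, charge $\mathsf Q$ and rotation parameter $a$, where $a^2+\mathsf Q^2\le\mathsf M^2$.
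Let $\sr$ be the Boyer-Lindquist radius, let $\sr_+$ be the largest zero of $\Delta=\sr^2-2\mathsf M\sr+a^2+\mathsf Q^2$, and put $r=\sr-\sr_+$.
In ingoing coordinates,
\begin{align*}
   \grad r\ =\ \frac{\sr^2+a^2}{\sr^2+a^2\cos^2\theta}\,
   \Bigl(\partial_v+\frac{a}{\sr^2+a^2}\,\partial_\varphi+\frac{\Delta}{\sr^2+a^2}\,\partial_r\Bigr).
\end{align*}
Expanding the coefficient of $\partial_\varphi$ at $\sr_+$, we see that (H1) and (H2) hold for the Boyer-Lindquist time with $\mu=\Delta/(\sr^2+a^2)$ and $h=0$.
The metric is circular, and for a particle of charge $e$ condition (H3) holds with $V=e\mathsf Q\sr_+/(\sr_+^2+a^2)$.
For the azimuthal number $k\in\Z+\frac12$ we obtain
\begin{align*}
   \om_k\ =\ \frac{ak+e\mathsf Q\,\sr_+}{\sr_+^2+a^2}.
\end{align*}
Thus Theorem~\ref{theorem:main} contains the absence of bound states and the local decay in the exterior of a non-extreme Kerr-Newman black hole~\cite{FKSY00,FKSY03,WY06,WY09}.
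In the extreme case it shows that every solution converges locally to a superposition of synchronised bound states.

The exceptional eigenvalue in Theorem~\ref{theorem:main}\,(ii) cannot be excluded.
This was shown in~\cite{Sch04} and~\cite{WY06}.
Since the contrary is asserted in~\cite{BN08}, we recall the simplest of these states.

\begin{remark}
   Let $\mathsf M=a=1$, $\mathsf Q=0$, $k>0$ and $\om=\om_k=k/2$.
   Up to sign conventions, the separated radial system~\cite{Cha98,Sch04} is
   \begin{align*}
      rR_1'-i\om(r+2)R_1\ &=\ \bigl(\lambda+im(r+1)\bigr)R_2,\\
      rR_2'+i\om(r+2)R_2\ &=\ \bigl(\lambda-im(r+1)\bigr)R_1,
   \end{align*}
   where $\lambda$ is an eigenvalue of the angular operator of~\cite{Win08}.
   A solution is normalisable if $\int_0^\infty(|R_1|^2+|R_2|^2)(1+r^{-2})\,\rd r<\infty$.
   For $m>\om$ put $d=\sqrt{m^2-\om^2}$ and choose $z\ne0$ with $\bar z/z=(id-\om)/m$.
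   Substitution shows that
   \begin{align*}
      R_1\, =\, \overline{R_2}\, =\, z\,r^{\,\om^2/d-d}\,e^{-dr}
   \end{align*}
   is a solution if $\lambda=-m\om/d$.
   It is normalisable when $m$ is close to $\om$.
   As $m\downarrow\om$, the number $-m\om/d$ tends to $-\infty$.
   The angular eigenvalues $\lambda_n$ are continuous in $m\in\R$ and unbounded in both directions as $n$ varies~\cite{BSW05,Win08}.
   By the intermediate value theorem, $-m\om/d$ is an angular eigenvalue for a sequence of masses decreasing to $\om$.
   For these masses $\om_k$ is an eigenvalue of $H$.
\end{remark}

\end{document}
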